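\documentclass[twoside,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{qu}[equation]{Question}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\dim}{\operatorname{\mathsf{dim}}}
\renewcommand{\deg}{\operatorname{\mathsf{deg}}}
\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Br}{\operatorname{\mathsf{Br}}}
\newcommand{\Ad}{\operatorname{\mathsf{Ad}}}
\newcommand{\Tr}{\operatorname{\mathsf{Tr}}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\an}{\mathsf{an}}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
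\newcommand{\s}{\sigma}
\newcommand{\mg}[1]{{#1}^{\times}}
\newcommand{\sq}[1]{{#1}^{\times 2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\la\!\la}
\newcommand{\rra}{\ra\!\ra}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Similitudes and quadratic transfer]{Similitudes and quadratic transfer over fields of $u$-invariant at most $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic not $2$ with $u(K)\leq 8$. Consider a central simple $K$-algebra with an involution that is orthogonal with trivial discriminant and Clifford invariant, or symplectic of degree divisible by $4$. Archita and Becher proved that $\mg{K}$ is generated by the norms from $2$-extensions over which the involution is hyperbolic. We give a short proof within classical quadratic form theory. A transfer argument for one quadratic extension replaces the Milnor conjecture, the unramified cohomology of conics and Dejaiffe's hyperbolicity theorem.

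\medskip\noindent
{\sc Keywords:} Algebra with involution, similarity factor, $R$-equivalence, skew-hermitian form, Scharlau transfer, $2$-extension, $u$-invariant

\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E39, 11E57, 11E81, 20G15
\end{abstract}

\maketitle

\section{Introduction}

This note is about the adjoint groups ${\bf PSim}^+(A,\s)$ of proper projective similitudes, where $A$ is a central simple algebra of even degree over a field $K$ of characteristic not $2$ and $\s$ is a $K$-linear involution on $A$. Let
$$\G(A,\s)=\mg{K}\cap\{\s(x)x\mid x\in A\}$$
be the group of similarity factors.

By a \emph{$2$-extension} we mean a field extension obtained by finitely many successive quadratic extensions, possibly none. Let $\Hyp_2^\ast(A,\s)$ be the set of nonzero norms from $2$-extensions $M/K$ for which $\s_M$ is hyperbolic, and let $\Hyp_2(A,\s)$ be the group generated by this set. We write $(A,\s)\in\I^3$ in either of the following cases:
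\begin{itemize}
\item $\s$ is orthogonal, $\deg A$ is even, the discriminant of $\s$ is trivial, and one of the two components of the Clifford algebra of $(A,\s)$ is split;
\item $\s$ is symplectic and $\deg A$ is divisible by $4$.
\end{itemize}

\begin{qu}\label{question}
Over which fields $K$ does $(A,\s)\in\I^3$ imply that
$$\Hyp_2(A,\s)=\G(A,\s)=\mg{K}\,?$$
\end{qu}

By \cite[Theorem 1]{Mer96}, these equalities force the group of $R$-equivalence classes ${\bf PSim}^+(A,\s)(K)/R$ to be trivial. Preeti and Soman \cite{PS15,PS17} proved this triviality over function fields of $p$-adic curves with $p$ odd. Archita and Becher \cite[Theorem 7.5]{AB26} proved that the equalities hold whenever $u(K)\leq 8$, that is, whenever all quadratic forms over $K$ of dimension greater than $8$ are isotropic. Our purpose is to give a simpler proof of their theorem, which is Theorem~\ref{main} below.

As in \cite{AB26}, we treat algebras of index at most $2$ over fields with $\I^4=0$, and then reduce to this case. The difficulty lies with orthogonal involutions in index~$2$. In \cite[Section 6]{AB26}, the algebra is split by the function field of a conic. The degree-$3$ invariant of the resulting quadratic form is descended to $H^3(K,\mu_4^{\otimes 2})$ by results of Berhuy \cite{Ber07}, and is then annihilated by a $2$-extension. Hyperbolicity is deduced from the Milnor conjecture \cite{Voe03,OVV07}, Berhuy's results in higher degrees, the Arason--Pfister Hauptsatz and Dejaiffe's theorem \cite{Dej01}.

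We split the algebra by a quadratic extension $L/K$ instead. The involution then corresponds to a form in $\I^3L$. In Section~2 we use the transfer to make such a form hyperbolic by a $2$-extension \emph{of $K$} from which a prescribed element is a norm. In Section~3 we show that, once this is done, it only remains to make one form in $\I^3$ of the base field hyperbolic. Section~4 contains the reduction to index at most $2$. The only deep result needed is Merkurjev's theorem on $\I^2/\I^3$, which \cite{AB26} uses as well.

The individual tools are classical, and we name their sources as they occur. The split case is due to \cite{AB25}, and the symplectic case in index $2$ is handled as in \cite{AB26}; both arguments are included. The passage to a quadratic subfield is familiar from the classification of hermitian forms by Bayer-Fluckiger and Parimala \cite{BP95}. Our contribution is to carry out this passage while keeping control of norms.

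\section{Quadratic forms and norms from $2$-extensions}

All fields have characteristic different from $2$, and all forms are nondegenerate. For the basic theory of quadratic forms we rely on \cite{Lam05} and \cite{EKM08}.

Let $F$ be a field. Its algebraic extensions are taken inside a fixed algebraic closure. For a finite extension $M/F$ we put $\N_{M/F}^\ast=\N_{M/F}(\mg{M})$. For a quadratic form $\vf$ over $F$, we write $\vf_\an$ for its anisotropic part, and $\vf\in\I^nF$ if its Witt class lies in the $n$th power of the fundamental ideal. We put $\lla a\rra=\la 1,-a\ra$ and $\lla a,b\rra=\lla a\rra\otimes\lla b\rra$. The Clifford invariant $c$ takes values in the $2$-torsion subgroup $\Br_2(F)$ of the Brauer group. It sends any form similar to $\lla a,b\rra$ to the class of the quaternion algebra $(a,b)_F$.

\begin{thm}[Merkurjev]\label{merk}
The homomorphism $c:\I^2F\to\Br_2(F)$ is onto and has kernel $\I^3F$.
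\end{thm}
\begin{proof}
See \cite{Mer81}.
\end{proof}

Let $L=F(\sqrt d)$ be a quadratic field extension, and let $s:L\to F$ be the $F$-linear map with $s(1)=0$ and $s(\sqrt d)=1$. The \emph{transfer} of a quadratic form $\vf$ over $L$ is the quadratic form $s_\ast\vf=s\circ\vf$ over $F$. We need three standard facts.

\begin{prop}\label{quad}
Let $L=F(\sqrt d)$ be as above and let $\vf\in\I^3L$.
\begin{enumerate}[$(a)$]
\item If $\I^4F=0$, then $\I^4L=0$.
\item We have $s_\ast\vf\in\I^3F$.
\item If $s_\ast\vf$ is hyperbolic, then $\vf$ is Witt equivalent to $\psi_L$ for some $\psi\in\I^3F$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Cor.~35.8]{EKM08} for $(a)$ and \cite[Satz 3.3]{Ara75} for $(b)$.

In $(c)$, the exact triangle of Witt groups \cite[Chap.~VII, \S3]{Lam05} gives a form $\psi$ over $F$ with $\psi_L$ Witt equivalent to $\vf$. It has even dimension and discriminant $1$ or $d$. Adding $\lla d\rra$ if necessary, we get $\psi\in\I^2F$. As $L$ splits $c(\psi)$, we have $c(\psi)=[(d,e)_F]$ for some $e\in\mg{F}$. Adding $\lla d,e\rra$, we get $\psi\in\I^3F$, by Theorem~\ref{merk}. Neither addition changes the Witt class of $\psi_L$.
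\end{proof}

By $(a)$, the condition $\I^4F=0$ passes to all $2$-extensions of $F$. We use this without further mention.

The next lemma goes back to Elman and Lam \cite[Prop.~2.2]{EL73}.

\begin{lem}\label{binary}
Let $a\in\mg{F}$, and let $\vf$ be an anisotropic form over $F$ with $\dim\vf\geq 2$ such that $\lla a\rra\otimes\vf$ is isotropic. Then there are a binary subform $\beta$ of $\vf$ and a quadratic field extension $L/F$ such that $\beta_L$ is hyperbolic and $a\in\N_{L/F}^\ast$.
\end{lem}
\begin{proof}
There are vectors $v,w$ with $\vf(v)=a\vf(w)\neq 0$. Let $\beta$ be the restriction of $\vf$ to a plane containing both. Being anisotropic, $\beta$ is similar to the norm form of a quadratic field extension $L/F$. Hence $\beta_L$ is hyperbolic, and $a=\beta(v)/\beta(w)$ is a quotient of two norms.
\end{proof}

We say that a family of $2$-extensions $M/F$ \emph{covers} $F$ if $\mg{F}$ is the union of the groups $\N_{M/F}^\ast$. By transitivity of the norm, coverings can be \emph{composed}: if a family covers $F$ and each member is in turn covered by some family, then the latter families together cover $F$.

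For $L=F$, the following statement and its proof are a case of \cite[Prop.~4.1]{AB25}. The case $L\neq F$ will give us access to orthogonal involutions.

\begin{prop}\label{cover}
Suppose that $\I^4F=0$. Let $L/F$ be a field extension of degree at most $2$ and let $\vf\in\I^3L$. Then $F$ is covered by the $2$-extensions $M/F$ for which $\vf_{LM}$ is hyperbolic.
\end{prop}
\begin{proof}
We first treat the case $L=F$, for all such fields at once, by induction on $\dim\vf_\an$. If $\vf$ is hyperbolic, then $M=F$ suffices. Otherwise, for every $a\in\mg{F}$, the form $\lla a\rra\otimes\vf_\an$ lies in $\I^4F=0$ and is therefore isotropic. By Lemma~\ref{binary}, $F$ is covered by the quadratic extensions over which $\vf_\an$ is isotropic. We apply the induction hypothesis over each of them and compose the coverings.

Now let $[L:F]=2$. Since $s_\ast\vf\in\I^3F$, the first case shows that $F$ is covered by the $2$-extensions $F'$ over which $s_\ast\vf$ is hyperbolic. For each such $F'$, the form $\vf_{LF'}$ is Witt equivalent to $\psi_{LF'}$ for some $\psi\in\I^3F'$. This is clear if $L\subseteq F'$. Otherwise it follows from Proposition~\ref{quad}~$(c)$, because the transfer of $\vf_{LF'}$ to $F'$ is $(s_\ast\vf)_{F'}$. By the first case again, $F'$ is covered by the $2$-extensions $M/F'$ for which $\psi_M$ is hyperbolic. For these $\vf_{LM}$ is hyperbolic, and we compose the coverings.
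\end{proof}

\section{Involutions in index at most $2$}

We recall some facts from \cite[\S\S2, 4, 6--8]{KMRT98}. An involution $\s$ is \emph{hyperbolic} if $\s(p)=1-p$ for some idempotent $p$. In particular, $\s$ is hyperbolic as soon as its restriction to a $\s$-stable unital subalgebra is. A quadratic, hermitian or skew-hermitian form is hyperbolic exactly when its adjoint involution is.

Let $(A,\s)$ be an \emph{$F$-algebra with involution}, that is, a central simple $F$-algebra with an $F$-linear involution. The condition $(A,\s)\in\I^3$ is preserved by scalar extension.

Suppose that $A$ is split. If $\s$ is symplectic, then it is hyperbolic. If $\s$ is orthogonal, then $(A,\s)$ is the adjoint algebra with involution $\Ad(\vf)$ of a quadratic form $\vf$. In even degree, $\Ad(\vf)$ has the same discriminant as $\vf$, and if this is trivial, then both components of its Clifford algebra have Brauer class $c(\vf)$. So, by Theorem~\ref{merk}, $\Ad(\vf)\in\I^3$ if and only if $\vf\in\I^3F$.

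Suppose that $\ind A=2$. Then $A=\End_Q(V)$ for a right vector space $V$ over a quaternion division algebra $Q$, and $\s$ is adjoint to a form $h:V\times V\to Q$ with respect to the canonical involution $\can:z\mapsto\bar z$. This form is hermitian if $\s$ is symplectic and skew-hermitian if $\s$ is orthogonal. Our convention is that $h(xz,yz')=\bar z\,h(x,y)z'$. Any quadratic extension $L/F$ that splits $A$ embeds in $Q$, and we can then write
\begin{equation}\label{basis}
L=F(i),\quad Q=L\oplus jL,\quad i^2=d\in\mg{F},\quad j^2=e\in\mg{F},\quad ij=-ji.
\end{equation}
The function field $F_Q$ of the conic of $Q$ splits $Q$, and $F$ is algebraically closed in $F_Q$. By a theorem of Witt, the kernel of $\Br(F)\to\Br(F_Q)$ is $\{0,[Q]\}$; see \cite[\S5.4]{GS17}.

The next two lemmas are known. The first is Jacobson's observation on trace forms; see \cite[Chap.~10, \S1]{Sch85}. The second underlies Lewis's exact sequence of Witt groups \cite{Lew82}; see also \cite[Chap.~10, \S3]{Sch85} and \cite[Section 4]{BB24}.

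\begin{lem}\label{jacobson}
Let $B$ be a quadratic field extension of $F$ or an $F$-quaternion algebra, with norm form $\nu$ and conjugation $\can$. Let $\psi$ be a quadratic form over $F$, and let $M/F$ be a field extension such that $(\nu\otimes\psi)_M$ is hyperbolic. Then $\Ad(\psi)\otimes(B,\can)$ is hyperbolic over $M$.
\end{lem}
\begin{proof}
If $B_M$ is not a division algebra, then it contains an idempotent of trace $1$, so $(B,\can)_M$ is already hyperbolic. Otherwise the involution in question is adjoint to the hermitian form $h$ over $B_M$ extended from $\psi$, and the quadratic form $x\mapsto h(x,x)$ is $(\nu\otimes\psi)_M$. Anisotropic and hyperbolic hermitian forms give anisotropic and hyperbolic quadratic forms, respectively. So the anisotropic part of $h$ is zero.
\end{proof}

\begin{lem}\label{diagonal}
Let $Q$ be a quaternion division algebra, with $L,i,j$ as in \eqref{basis}. Let $\s$ be the involution on $A=\End_Q(V)$ adjoint to a skew-hermitian form $h$. If $\s_L$ is hyperbolic, then $h\simeq\la a_1i,\dots,a_ni\ra$ for some $a_1,\dots,a_n\in\mg{F}$.
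\end{lem}
\begin{proof}
Write $h=f+jg$, where $f$ and $g$ take values in $L$. Since $\bar zj=jz$ and $\overline{jz}=-jz$ for $z\in L$, the map $g$ is a symmetric $L$-bilinear form on $V$. It is nondegenerate: if $g(x,V)=0$, then $h(x,V)$ is a right ideal of $Q$ contained in $L$, hence zero. The inclusion $A\subseteq\End_L(V)$ induces an isomorphism $A_L\simeq\End_L(V)$. It identifies $\s_L$ with the adjoint involution of $g$, because $g(\s(\alpha)x,y)=g(x,\alpha y)$ for $\alpha\in A$. So the hypothesis says that $g$ is hyperbolic.

A hyperbolic plane in $h$ is isometric to $\la i,-i\ra$ and contributes a hyperbolic summand to $g$. We may therefore assume that $h$ is anisotropic. Let $n=\dim_QV$, and choose an $n$-dimensional $L$-subspace $W$ of $V$ on which $g$ vanishes. On $W$, the form $h$ is an anisotropic skew-hermitian form with values in $L$. Thus $W$ has an $h$-orthogonal $L$-basis $x_1,\dots,x_n$, and $h(x_k,x_k)\in\mg{F}i$ for all $k$. Being orthogonal and anisotropic, these vectors are linearly independent over $Q$, so they form a $Q$-basis of $V$.
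\end{proof}

We can now replace the involution by a quadratic form over the base field. The Clifford invariant computed in the next proof could also be read off from Tao's formula for tensor products \cite{Tao95}.

\begin{prop}\label{control}
Let $(A,\s)\in\I^3$ be an $F$-algebra with involution with $\ind A\leq 2$. If $\s$ is orthogonal, suppose that there is an extension $L/F$ of degree at most $2$ such that $A_L$ is split and $\s_L$ is hyperbolic. Then there is a form $\vt\in\I^3F$ such that $\s$ is hyperbolic over every extension of $F$ over which $\vt$ is hyperbolic.
\end{prop}
\begin{proof}
If $A$ is split, then either $\s$ is hyperbolic or $(A,\s)\simeq\Ad(\vt)$ with $\vt\in\I^3F$, and we are done. So let $\ind A=2$, and let $Q$ and $h$ be as above.

If $\s$ is symplectic, then a diagonalisation of $h$ has its entries in $\mg{F}$. Hence $(A,\s)\simeq\Ad(\psi)\otimes(Q,\can)$ for a quadratic form $\psi$ of even dimension $\frac12\deg A$. By Lemma~\ref{jacobson}, we can take $\vt=\nu\otimes\psi\in\I^3F$, where $\nu$ is the norm form of $Q$.

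Let $\s$ be orthogonal, and choose $i,j,d,e$ as in \eqref{basis}. By Lemma~\ref{diagonal}, we have $h\simeq\la a_1i,\dots,a_ni\ra$. Put $\psi=\la a_1,\dots,a_n\ra$ and $\vt=\lla d\rra\otimes\psi$. Then
$$(A,\s)\simeq\Ad(\psi)\otimes(Q,\tau),\qquad\text{where }\tau(z)=i^{-1}\bar z\,i.$$
This contains $\Ad(\psi)\otimes(L,\can)$. So, by Lemma~\ref{jacobson}, $\s$ is hyperbolic wherever $\vt$ is.

It remains to choose the diagonalisation so that $\vt\in\I^3F$. The involution $\tau$ is orthogonal, and it has discriminant $i^2=d$ because $\tau(i)=-i$. Over $F_Q$ it is therefore adjoint to $\lla d\rra$. Hence $(A,\s)_{F_Q}\simeq\Ad(\vt_{F_Q})$, and so $\vt_{F_Q}\in\I^3F_Q$. By the properties of $F_Q$ recalled above, $\vt\in\I^2F$ and $c(\vt)\in\{0,[Q]\}$. If $c(\vt)=[Q]$, we multiply the first basis vector by $j$. As $\bar{j}\,i\,j=ei$, this replaces $a_1$ by $ea_1$. It thus subtracts $a_1\lla d,e\rra$ from the Witt class of $\vt$ and changes $c(\vt)$ by $[Q]$. So we may assume that $c(\vt)=0$, and then $\vt\in\I^3F$ by Theorem~\ref{merk}.
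\end{proof}

The following is the case of \cite[Theorem 6.3]{AB26} on which the main theorem rests. That result is also stated for other powers of the fundamental ideal and for real fields, which we do not consider.

\begin{thm}\label{index2}
Suppose that $\I^4F=0$. Let $(A,\s)\in\I^3$ be an $F$-algebra with involution with $\ind A\leq 2$. Then $$\Hyp_2^\ast(A,\s)=\mg{F}.$$
\end{thm}
\begin{proof}
The field $F$ is covered by the $2$-extensions $F'$ for which $(A,\s)_{F'}$ satisfies the hypotheses of Proposition~\ref{control}. Indeed, if $\s$ is symplectic, then $F'=F$ suffices. If $\s$ is orthogonal, choose a splitting field $L$ of $A$ with $[L:F]\leq 2$. Then $(A,\s)_L\simeq\Ad(\vf)$ with $\vf\in\I^3L$, and we apply Proposition~\ref{cover} to $\vf$.

For each such $F'$, let $\vt\in\I^3F'$ be given by Proposition~\ref{control}. By Proposition~\ref{cover}, $F'$ is covered by $2$-extensions over which $\vt$, and hence $\s$, is hyperbolic. Composing the coverings gives the result.
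\end{proof}

\section{Involutions of arbitrary index when $u\leq 8$}

The next lemma takes the place of \cite[Lemma 7.4]{AB26}. Its proof ends with the well-known biquadratic norm trick (see \cite[Lemma 2.1]{PTW12}), which is put to a similar use in \cite[Section 3]{AB25} and \cite[Prop.~7.1]{AB26}.

\begin{lem}\label{reduction}
Let $K$ be a field with $u(K)\leq 8$, let $A$ be a central simple $K$-algebra with $[A]\in\Br_2(K)$, and let $a\in\mg{K}$. Then there is a $2$-extension $M/K$ such that
$$\ind A_M\leq 2,\qquad a^2\in\N_{M/K}^\ast\qquad\text{and}\qquad a\in\sq{K}\N_{M/K}^\ast.$$
\end{lem}
\begin{proof}
By Theorem~\ref{merk}, $[A]=c(\rho)$ for an anisotropic form $\rho\in\I^2K$, and $\dim\rho\leq 8$. The product of $\lla a\rra$ with any form over $K$ of dimension greater than $4$ is isotropic. Applying Lemma~\ref{binary} at most twice, we obtain
$$\rho\simeq\beta_1\perp\dots\perp\beta_r\perp\rho',\qquad 0\leq r\leq 2,\quad\dim\rho'\leq 4,$$
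where each $\beta_k$ is hyperbolic over a quadratic extension $L_k/K$ with $a\in\N_{L_k/K}^\ast$. Let $M$ be the compositum of $K$ and the fields $L_k$. Then $\rho'_M$ lies in $\I^2M$, so it is hyperbolic or similar to a $2$-fold Pfister form. As $[A_M]=c(\rho'_M)$, we get $\ind A_M\leq 2$.

If $[M:K]\leq 2$, then $a\in\N_{M/K}^\ast$ and we are done. Otherwise choose $x\in L_1$ and $y\in L_2$, both of norm $a$. Then $a^2=\N_{M/K}(x)$. The traces of $x$ and $y$ are not both zero, since this would give $L_1=K(\sqrt{-a})=L_2$. Replacing $y$ by $-y$ if necessary, we have $t=\Tr_{L_1/K}(x)+\Tr_{L_2/K}(y)\neq 0$. With $\bar x$ denoting the conjugate of $x$, we find
$$\N_{M/L_1}(x+y)=x^2+x\Tr_{L_2/K}(y)+x\bar x=tx.$$
Hence $\N_{M/K}(x+y)=t^2a$.
\end{proof}

We arrive at the theorem of Archita and Becher \cite[Theorem 7.5]{AB26}.

\begin{thm}\label{main}
Let $K$ be a field with $u(K)\leq 8$, and let $(A,\s)\in\I^3$ be a $K$-algebra with involution. Then every element of $\mg{K}$ is a product of two elements of $\Hyp_2^\ast(A,\s)$. In particular,
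$$\Hyp_2(A,\s)=\G(A,\s)=\mg{K}.$$
\end{thm}
\begin{proof}
Every $4$-fold Pfister form over $K$ is isotropic, hence hyperbolic, so $\I^4K=0$. If $M/K$ is a $2$-extension with $\ind A_M\leq 2$, then Theorem~\ref{index2} over $M$ and the transitivity of the norm give $\N_{M/K}^\ast\subseteq\Hyp_2^\ast(A,\s)$.

The involution identifies $A$ with its opposite algebra, so $[A]\in\Br_2(K)$. Let $a\in\mg{K}$. Lemma~\ref{reduction} gives $a=b^2a'$ with $b\in\mg{K}$ and $a'\in\Hyp_2^\ast(A,\s)$. The same lemma applied to $b$ gives $b^2\in\Hyp_2^\ast(A,\s)$. This proves the first assertion.

Finally, $\Hyp_2(A,\s)\subseteq\G(A,\s)\subseteq\mg{K}$ by Scharlau's norm principle for involutions; see \cite[Prop.~12.21]{KMRT98} or \cite[Theorem 1]{Mer96}. So the three groups coincide.
\end{proof}

\begin{rem}
In \cite[Theorem 7.2]{AB26}, the group $\G(A,\s)$ is determined when $\I^4K=0$ and $\s$ is orthogonal of trivial discriminant, with both Clifford components of index at most $2$. The proof there calls on \cite[Theorem 6.3]{AB26} only in the situation of Theorem~\ref{index2}, so the argument of Section~3 serves for that step too.
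\end{rem}

\end{document}
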